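\documentclass[journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{c_{\rm T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[1]{C\langle #1\rangle}

\title{The Entropy Law for Canonical T-Complexity: A Strong Law for Finite-State Sources and Generic Failure for Ergodic Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_N$ be the first $N$ letters of a stationary source with entropy rate $h$ on $d\ge2$ letters, and let $\cT$ denote canonical T-complexity. We prove that
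\begin{equation*}
 \cT(W_N)\,\frac{\log N}{N}\longrightarrow e^{-\gamma}h
\end{equation*}
almost surely for every irreducible Markov or hidden Markov source and for every H\"older Gibbs source. This limit was known, in probability and in $L^r$, for strictly positive i.i.d.\ sources. We also show that the law does not extend to all ergodic sources, even in probability. For these the upper limit is at most $h$, and no further restriction holds: for a generic source of any prescribed entropy $0<h<\log d$, every number in $[0,h]$ is an almost-sure limit along a deterministic subsequence.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Canonical T-complexity measures a word by the recursive code construction that produces it as a longest codeword \cite{Titchener1996,NicolescuTitchener1998,TitchenerEtAl2005}. It has been proposed as an alternative to the Lempel--Ziv phrase count, whose normalized value recovers the entropy of every ergodic source \cite{ZivLempel1978}.

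For T-complexity an extra factor $e^{-\gamma}$ appears, where $\gamma$ is the Euler--Mascheroni constant. The factor was suggested by model calculations \cite{HamanoYamamoto2009,GulliverSpeidel2012}. Sch\"urmann \cite{Schurmann2026} proved the resulting law, in probability and in $L^r$, for strictly positive i.i.d.\ sources. He left open almost-sure convergence, finite-state sources, and zero probabilities. We settle these questions, and we show that ergodicity alone is not enough.

Let $(X_i)_{i\in\mathbb Z}$ be a stationary ergodic source on an alphabet $\A$ of $d\ge2$ letters, with entropy rate $h$ in nats. Write $X_a^b=X_a\cdots X_b$, let $\mathcal T$ be the shift, and put
\begin{gather*}
 W_N:=X_1^N,\qquad \mu(w):=\PP\{X_1^{|w|}=w\},\\
 \Phi_N:=\cT(W_N)\frac{\log N}{N}.
\end{gather*}

\begin{definition}[Quasi-Markov source]\label{def:source}
The source is \emph{quasi-Markov} if it is the first coordinate of a stationary ergodic process $(X_i,Z_i)$, with finitely many \emph{states} $Z_i$, that has the following property. Let $\PP_p$ be the law of the future $(X_i,Z_i)_{i\ge1}$ given the past $p=(X_i,Z_i)_{i\le0}$, and let $\PP_b$ be its law given $Z_0=b$. There is $K<\infty$ such that, for almost every $p$ with last state $b$, every future event $E$, and every $m\ge1$,
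\begin{gather}
 K^{-1}\PP_b(E)\le\PP_p(E)\le K\PP_b(E),\label{eq:Q}\\
 \Bigl|\sum_{i=0}^{m-1}\bigl(\PP_p(\mathcal T^{-i}E)-\PP(E)\bigr)\Bigr|\le K.\label{eq:M}
\end{gather}
\end{definition}

Every irreducible finite-state source is quasi-Markov. Here the law of $(X_i,Z_i)$ given the past depends only on $Z_{i-1}$, and $Z$ has an irreducible transition matrix $P$. Then $\PP_p=\PP_b$, and \eqref{eq:M} follows from $\sum_{i<m}(P^i-\Pi)=(I-P+\Pi)^{-1}(I-P^m)$, where every row of $\Pi$ is the stationary law. This covers Markov chains of any order and hidden Markov sources, with zero probabilities and periodicity allowed.

So is every letterwise image of the Gibbs measure of a H\"older potential on a mixing subshift of finite type. Under such a measure, the probability of an admissible word $uv$ is comparable to the product of the probabilities of $u$ and $v$. Moreover, cylinders at distance $n$ are independent up to a factor $1+O(\theta^n)$ with $\theta<1$ \cite[Ch.~1]{Bowen1975}. These two facts give \eqref{eq:Q} and \eqref{eq:M}.

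\begin{theorem}[Strong law]\label{thm:main}
For every quasi-Markov source,
\begin{equation}\label{eq:main}
 \Phi_N\longrightarrow e^{-\gamma}h
\end{equation}
almost surely and in $L^r$, $1\le r<\infty$. If $h>0$, then for all $\eps,A>0$,
\begin{equation}\label{eq:main-tail}
 \PP\{|\Phi_N-e^{-\gamma}h|>\eps\}=O(N^{-A}).
\end{equation}
\end{theorem}

For $0<h_*<\log d$, let $\mathcal M(h_*)$ be the set of stationary laws on $\A^{\mathbb Z}$ with entropy rate at least $h_*$. It is compact in the weak topology, since entropy is upper semicontinuous.

\begin{theorem}[Ergodic sources]\label{thm:ergodic}
\leavevmode
\begin{enumerate}
\item[(a)] For every stationary ergodic source, $\limsup_N\Phi_N\le h$ almost surely.
\item[(b)] Every law in a dense $G_\delta$ subset of $\mathcal M(h_*)$ is ergodic, has entropy rate $h_*$, and has the following property. For each $y\in[0,h_*]$ there is a deterministic sequence $N_j\to\infty$ with $\Phi_{N_j}\to y$ almost surely. In particular, the set of limit points of $\Phi_N$ is almost surely $[0,h_*]$.
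\end{enumerate}
\end{theorem}

The proof in \cite{Schurmann2026} rests on product identities that require independent letters. We show instead that, on the scale $\log N$, the decomposition repeatedly merges the shortest factor with its right neighbor, and that the factor lengths become independent. Coalescence of this kind and its exponential-integral limit law are known from statistical physics \cite{DGY1991,SollichEvans1999}. For renewal initial data it was solved rigorously in \cite{FMRT2012}; see also \cite{GallayMielke2003}. The last step of our argument uses the linearization found in these works.

Section~\ref{sec:det} contains the deterministic lemmas. Section~\ref{sec:transfer} reduces $\cT(W_N)$ to the intensity of a stationary point process, and Section~\ref{sec:limit} computes that intensity. Sections~\ref{sec:proof1} and~\ref{sec:proof2} prove the two theorems. Positive constants $K,c$ may change between occurrences.

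\section{Canonical recovery and deterministic bounds}\label{sec:det}

For a prefix code $C$, a word $u\in C$, and $k\ge1$, let
\begin{equation*}
 C[u,k]:=\{u^js:s\in C\setminus\{u\},\ 0\le j\le k\}\cup\{u^{k+1}\}.
\end{equation*}
A \emph{prescription} is a list of pairs $(u_i,k_i)$, $1\le i\le n$, with $C_0=\A$, $u_i\in C_{i-1}$, and $C_i=C_{i-1}[u_i,k_i]$. The $u_i$ are its \emph{selected prefixes}. Its \emph{budget}, which we also call the budget of $C_n$, is $1+\sum_ik_i|u_i|$.

A position $x\ge0$ of a text is a \emph{cut} at level $i$ if the first $x$ letters form a word of $C_i^*$. The words between consecutive cuts are the \emph{tokens}. The definition of $C[u,k]$ gives the following \emph{cut rule}. The level-$i$ cuts are those level-$(i-1)$ cuts at which the number of consecutive tokens $u_i$ ending there is divisible by $k_i+1$. In particular, step $i$ can remove a cut only if the token ending there is $u_i$.

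\begin{definition}[Decomposition and T-complexity]
Let $w\in\A^+$, and let $U_i$ be its last token at level $i$. While $U_i\ne w$, let $u_{i+1}$ be the token before $U_i$, and let $k_{i+1}$ be the number of consecutive copies of that token immediately before $U_i$. When $U_n=w$, put
\begin{equation*}
 \cT(w):=\sum_{i=1}^n\log_2(k_i+1),\qquad C^w:=C_n.
\end{equation*}
\end{definition}

We use the following facts from \cite[Sec.~II]{Schurmann2026}. This procedure yields the standard canonical prescription, and $U_i=u_i^{k_i}U_{i-1}$. We say that step $i$ \emph{consumes} $k_i|u_i|$ letters. In every prescription the $C_i$ are finite complete prefix codes, and the selected prefixes are distinct. A proper prefix of a codeword remains one at all later levels. Finally,
\begin{equation}\label{eq:necklace}
 |C_i\cap\A^\ell|\le d^\ell/\ell+2d^{\ell/2}.
\end{equation}
Indeed, \cite[Lemma~II.7]{Schurmann2026} gives this bound for the selected prefixes of length $\ell$, and all codewords of that length can be selected in turn.

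\begin{lemma}[Envelope]\label{lem:envelope}
In the decomposition of a word of length $N\ge2$, any set of steps that consumes $x$ letters contributes to $\cT$ at most
\begin{equation*}
 \min\{x,\ K_d(x/\log N+\sqrt N\log N)\}.
\end{equation*}
\end{lemma}

\begin{proof}
A step contributes at most $\min\{k_i,\log_2N\}$. At most $2\sqrt N$ selected prefixes are shorter than $\frac12\log_dN$.
\end{proof}

\begin{lemma}[Distinct tokens]\label{lem:distinct}
Suppose that the level-$j$ factorization ends with $v_{r+1}v_r\cdots v_1U_j$. Let $0\le i\le r$, and suppose that each of $v_1,\ldots,v_i$ appears only once among $v_1,\ldots,v_{r+1}$. Then the next $i$ pairs are $(v_1,1),\ldots,(v_i,1)$. If $i<r$, the prefix selected after them is $v_{i+1}$.
\end{lemma}

\begin{proof}
If $i\ge1$, the next pair is $(v_1,1)$, and the right ends of $v_2,\ldots,v_{r+1}$ remain cuts. The token $v_{r+1}$ either is unchanged or becomes a product of several words of $C_j$. In the second case it differs from $v_2,\ldots,v_r$. Now use induction.
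\end{proof}

\begin{lemma}[Restart]\label{lem:restart}
Let $w=w'Y$ with $Y$ nonempty.
\begin{enumerate}
\item[(a)] If $Y=U_j$, then $C^Y=C_j$.
\item[(b)] If $w'\in(C^Y)^*$, the decomposition of $w$ begins with the pairs of $Y$, except that the last pair $(u,k)$ is replaced by $(u,k+e(k+1))$. Here $e\ge0$ is the number of tokens $u^{k+1}$ at the end of the $C^Y$-factorization of $w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the start of $Y$ is a cut at all levels concerned. The two decompositions therefore make the same choice until the selected run reaches the start of $Y$, which happens at the last step for $Y$. In (a) the run stops there. In (b) it has $e(k+1)$ further copies, by the cut rule.
\end{proof}

For $e\ge1$ we have $C[u,k+e(k+1)]=C[u,k][u^{k+1},e]$. The modified step in (b) may thus be regarded as two steps of the same procedure. In this sense the decomposition of $w$ \emph{passes through} $C^Y$, with last token $Y$.

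A word $v$ is \emph{synchronizing} for $C$ if $wv\in C^*$ for every $w\in\A^*$. Its right end is then a cut in every text, at that level and all earlier ones. Self-synchronization is a classical feature of T-codes \cite{Titchener1996}, but we need a form that is uniform in the code. Call a word \emph{monotone} if it is a factor of a word in $u_1^*\cdots u_n^*$ or in $u_n^*\cdots u_1^*$.

\begin{lemma}[Monotone obstruction]\label{lem:monotone}
If neither $v$ nor $v'$ is monotone, then $vv'$ has a prefix that is synchronizing for $C_n$.
\end{lemma}

\begin{proof}
Since $C_n\subset u_n^*\cdots u_1^*\A$, the word $v'$ is not a factor of a proper prefix of a codeword. Hence $vv'$ has a prefix $V\in C_n^*$ longer than $v$.

Fix $w$. Call a position of $V$ disputed at level $j$ if it is a cut in exactly one of the texts $V$ and $wV$. We claim that the part of $V$ before such a position is a suffix of a word in $u_1^*\cdots u_j^*$. Nothing is disputed at level $0$. Suppose that $x$ is disputed at level $j$ but not at level $j-1$. By the cut rule, the runs of tokens $u_j$ ending at $x$ have different lengths in the two texts. Let the shorter have length $e-1$. Then either $x-e|u_j|<0$ and $V_1^x$ is a suffix of $u_j^e$, or $x-e|u_j|$ is disputed at level $j-1$ and is followed by $u_j^e$. The claim follows by induction.

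As $v$ is not monotone, the end of $V$ is not disputed at level $n$. Thus $wV\in C_n^*$.
\end{proof}

The lemma also applies with $C_i$ as the alphabet and the pairs after the $i$th as the prescription.

\section{Stationary cuts and finite-block transfer}\label{sec:transfer}

In this section and the next, the source is quasi-Markov and $h>0$. By \eqref{eq:Q} there is $K_0\ge1$ with
\begin{equation}\label{eq:dom}
 \PP_p\le K_0\PP,\qquad\text{and hence}\qquad \mu(uv)\le K_0\mu(u)\mu(v).
\end{equation}
Let $\varphi_C(x)$ be the probability that $X_1^{\lfloor x\rfloor}$ contains no synchronizing word for $C$.

\begin{lemma}[Source estimates]\label{lem:source}
\leavevmode
\begin{enumerate}
\item[(a)] $\mu(v)\le Ke^{-c|v|}$ for all $v$.
\item[(b)] If $f$ is a $[0,1]$-valued function of $X_1^D$ and $n\ge D$, then
\begin{equation*}
 \PP\Bigl\{\Bigl|\frac1n\sum_{i=0}^{n-1}f\circ\mathcal T^i-\EE f\Bigr|>\eps\Bigr\}\le2e^{-c\eps^2n/D^2}.
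\end{equation*}
\item[(c)] Any set of at most $e^{h\lambda}$ words of length $\lceil(1+\eps)\lambda\rceil$ has measure at most $K_\eps e^{-c_\eps\lambda}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Uniform synchronization]\label{lem:crude}
If $C$ has budget at most $n$, where $n\ge3$, then $\varphi_C(x)\le n^Ke^{-cx/\log n}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:source}.

For a fixed code $C$, let $S_C\subset\mathbb Z$ be the set of positions of $X$ at which a synchronizing word ends. This set is stationary, and the event $\{x\in S_C\}$ depends only on the letters up to $x$. The points of $S_C$ after any $x\in S_C$ are the cuts of $X_{x+1}^\infty$. Let $\tau_C$ be the length of the first token of $X_1^\infty$, and put $\rho_C:=\PP\{0\in S_C\}$. Given $0\in S_C$, the sequence of tokens and their end states is stationary, and Kac's formula gives
\begin{equation}\label{eq:kac}
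 \EE(\tau_C\mid0\in S_C)=1/\rho_C.
\end{equation}
Along a prescription, $S_C$ and $\rho_C$ decrease.

Put $L:=h^{-1}\log N$. For a word of length $N$, the code at \emph{scale} $\lambda\in[0,L]$ is the last code $\sca\lambda$ of its decomposition whose budget is at most $e^{h\lambda}$. We abbreviate the subscript $\sca\lambda$ to $\lambda$. In $\rho_\lambda$, $\varphi_\lambda$, and similar quantities, the code is held fixed and only $X$ is random.

\begin{definition}[Regular sequence]\label{def:regular}
A sequence of words $w_N\in\A^N$, possibly along a subsequence of $N$, is \emph{regular} if, for every $\eps>0$,
\begin{equation}\label{eq:regular}
 \sup_{L^{1/4}\le\lambda\le L}\lambda\,\PP\{0\in S_\lambda,\ \tau_\lambda\le(1-\eps)\lambda\}\longrightarrow0.
\end{equation}
\end{definition}

\begin{theorem}[Finite-block transfer]\label{thm:transfer}
There are sets $\mathcal W_N\subset\A^N$, with $\PP\{W_N\notin\mathcal W_N\}=O(N^{-A})$ for all $A$, such that every sequence $w_N\in\mathcal W_N$ is regular and, for fixed $0<t<1$,
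\begin{equation}\label{eq:sandwich}
 N\rho_L-o(N/L)\le\cT(w_N)\le N\rho_{tL}+o(N/L).
\end{equation}
\end{theorem}

\begin{proof}
Put $\omega=\lceil\log N\rceil^4$ and $B=\omega^5$. By the Shannon--McMillan theorem there are prefix-closed sets $\V_\ell$ of words with $|\V_\ell|\le e^{(h+o(1))\ell}$ and $\PP\{X_1^\ell\in\V_\ell\}\to1$. Let $\rho_C(\ell)$ be the probability that $0\in S_C$ and that the next token lies in $\V_\ell$. This quantity also decreases along a prescription.

Let $\ell_*=\lceil K\log B\rceil$. Call a position $x$ repetitive if the $\ell_*$ letters starting at $x$ also start somewhere in $[x-B,x-\ell_*]$. By \eqref{eq:dom} and Lemma~\ref{lem:source}(a), this has probability at most $B^{-3}$ if $K$ is large. Let $\mathcal W_N$ consist of the words with the following properties.
\begin{enumerate}
\item Let $Y$ be any suffix with $1\le|Y|\le N-2B$, and let $C=C^Y$. Among the $2B$ letters before $Y$, every $\omega$ consecutive letters contain a synchronizing word for $C$. The $B$ letters before $Y$ contain $B\rho_C+O(B/\omega)$ tokens of $C$. For each $\ell\le\omega$, of these $B\rho_C(\ell)+O(B/\omega)$ lie in $\V_\ell$.
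\item There is no factor $vv$ with $|v|\ge\omega$.
\item For $\exp(hL^{1/4})\le x\le N$, at most $2xB^{-3}$ of the last $x$ positions are repetitive.
\end{enumerate}

Given $Y$, the law of the preceding letters is at most $K_0\mu$. Lemma~\ref{lem:crude} gives $\varphi_C(\omega)\le N^Ke^{-c(\log N)^3}$. If the $\omega$ letters before a position contain a synchronizing word, that position is a cut exactly when these letters form a synchronizing word. Up to $O(\omega)$, the counts in property~1 are therefore sums of functions of $2\omega$ letters, and Lemma~\ref{lem:source}(b) applies with $\eps=1/\omega$. Property~2 follows from \eqref{eq:dom} and Lemma~\ref{lem:source}(a), and property~3 from Lemma~\ref{lem:source}(b). By union bounds, each property fails with probability $O(N^{-A})$.

Now fix $w_N\in\mathcal W_N$. As long as at least $2B$ letters are unconsumed, divide its decomposition into rounds as follows. At the start of a round, list the tokens $v_{r+1},\ldots,v_1$ that lie in the $B$ letters before $U_j$. Property~1 applies to them by Lemma~\ref{lem:restart}(a). In particular, each has length at most $\omega$.

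If these tokens are distinct, the round is \emph{clean}. It consists of the steps $(v_1,1),\ldots,(v_r,1)$ given by Lemma~\ref{lem:distinct}, and it consumes $B-O(\omega)$ letters. Otherwise, the round ends with the selection of the first $v_i$ that recurs in the list. It then consumes at most $2B$ letters, by property~2. Its last selected prefix either is shorter than $\ell_*$ or starts at a repetitive position.

For $x$ as in property~3, at most $d^{\ell_*}+2xB^{-3}\le3xB^{-3}$ rounds completed within budget $x$ are therefore not clean. They consume $O(xB^{-2})$ letters. So there are $(N/B)(1+O(1/\omega))$ clean rounds in all, and one that starts at level $j$ contributes $B\rho_{C_j}+O(B/\omega)$. Monotonicity of $\rho_{C_j}$ and Lemma~\ref{lem:envelope} give \eqref{eq:sandwich}, with error $O(N/\omega+N^t)$.

To prove regularity, let $x=e^{h\lambda}$ and $\ell=\lfloor(1-\eps)\lambda\rfloor$. At least $x/(2B)$ clean rounds are completed within budget $x$, and $x/(2B)>|\V_\ell|$ for large $N$. If $\rho_\lambda(\ell)>K/\omega$ with $K$ large, each of these rounds selects a member of $\V_\ell$. This is impossible, because selected prefixes are distinct. By \eqref{eq:dom},
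\begin{equation*}
 \PP\{0\in S_\lambda,\tau_\lambda\le\ell\}\le K/\omega+K_0\rho_\lambda\PP\{X_1^\ell\notin\V_\ell\}.
\end{equation*}
Stationarity gives $\PP\{0\in S_\lambda,\tau_\lambda>\ell\}\le1/\ell$. Adding the two bounds shows that $\rho_\lambda\le(1+o(1))/\ell$, and \eqref{eq:regular} follows.
\end{proof}

\section{The scaling limit of the cuts}\label{sec:limit}

Fix a regular sequence. All codes in this section are therefore deterministic. By \eqref{eq:regular}, we have $\rho_\lambda\le2/\lambda$ for $L^{1/4}\le\lambda\le L$ and large $N$.

Regularity says that short tokens have been removed. Conversely, long words have not yet been selected. The prefixes selected up to scale $\lambda$ have at most $e^{h\lambda}$ factors of any given length. Lemma~\ref{lem:source}(c) thus gives the following statement, for fixed $\eps,R>0$ and uniformly in $L^{1/4}\le\lambda\le L$.
\begin{itemize}
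\item[(L)] With probability $1-o(1)$, no factor of $X_1^{\lceil R\lambda\rceil}$ of length at least $(1+\eps)\lambda$ occurs in a prefix selected up to scale $\lambda$.
\end{itemize}
By \eqref{eq:dom}, the same holds under every $\PP_p$.

\begin{lemma}[Exponential tightness]\label{lem:tight}
For large $N$ and $L^{3/4}\le\lambda\le L$,
\begin{equation}\label{eq:tight}
 \varphi_\lambda(x)\le Ke^{-cx/\lambda},\qquad \PP_p\{\tau_\lambda>x\}\le Ke^{-cx/\lambda}.
\end{equation}
Consequently $\rho_\lambda\ge c/\lambda$.
\end{lemma}

\begin{proof}
Let $\xi_\lambda$ be the least integer $x\ge1$ with $\varphi_\lambda(x)\le1/(eK_0)$. By \eqref{eq:dom}, $\varphi_\lambda(k\xi_\lambda)\le e^{-k}/K_0$ for $k\ge1$. We claim that
\begin{equation}\label{eq:renorm}
 \xi_{16\lambda}\le4\xi_\lambda+K\lambda,\qquad L^{1/4}\le\lambda\le L/16.
\end{equation}

Put $n=\lceil32\lambda\rceil$ and $I=[0,(2r+10)n]$, where $r$ is a constant chosen below. Tokens are taken at scale $\lambda$. Let $\mathcal U$ be the set of prefixes selected between the scales $\lambda$ and $16\lambda$ that have length at least $\lambda/2$ and consist of at most $64$ tokens. Consider four events.
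\begin{enumerate}
\item The $2\xi_\lambda$ letters before $I$ and the $2\xi_\lambda$ letters after $I$ each contain a synchronizing word for $\sca\lambda$.
\item No token starting at a point of $S_\lambda\cap I$ is shorter than $\lambda/2$.
\item No $n$ consecutive letters in $I$ occur in a prefix selected up to scale $16\lambda$.
\item No point of $S_\lambda\cap I$ is followed by a product $u_{i_1}\cdots u_{i_r}$ of members of $\mathcal U$ with nondecreasing or nonincreasing indices.
\end{enumerate}
The first fails with probability at most $2e^{-2}/K_0$. The second and third fail with probability $o(1)$, by \eqref{eq:regular} and (L). Every power of a prefix code is a prefix code, so $\sum_{u\in\mathcal U}\mu(u)\le64$. Also $\max_{u\in\mathcal U}\mu(u)=o(1)$ and $\EE|S_\lambda\cap I|\le Kr$. Thus the fourth fails with probability at most $Kr(64K_0)^r/r!+o(1)$. Fix $r$ so that the four bounds sum to less than $1/(eK_0)$ for large $N$.

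Suppose that all four events hold. By the first, the tokens meeting $I$ do not depend on anything before the extended window. If one of them has $n$ letters in $I$, it is not a suffix of any prefix selected up to scale $16\lambda$. Its right end is then a cut at scale $16\lambda$ in every left context.

Otherwise, the tokens inside each half of $I$ cover at least $(r+3)n$ letters. Suppose that one of these two strings were monotone over the alphabet $\sca\lambda$. By the third event it would contain $r$ consecutive complete selected prefixes, each shorter than $n$. By the second event these would lie in $\mathcal U$, contrary to the fourth. So Lemma~\ref{lem:monotone} applies over the alphabet $\sca\lambda$. In both cases the extended window contains a synchronizing word for $\sca{16\lambda}$, which proves \eqref{eq:renorm}.

Lemma~\ref{lem:crude} gives $\xi_\lambda\le K\lambda^2$. Iterating \eqref{eq:renorm} from a scale $\lambda_0\in[L^{1/4},16L^{1/4})$ yields
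\begin{equation*}
 \xi_\lambda\le K\lambda_0^2(\lambda/\lambda_0)^{1/2}+K\lambda,
\end{equation*}
which is $O(\lambda)$ for $\lambda\ge L^{3/4}$. The other assertions follow from \eqref{eq:dom} and \eqref{eq:kac}.
\end{proof}

A \emph{frame} is a sequence of units $\ell=\ell_N\in[L^{4/5},L]$, along a subsequence of $N$, such that
\begin{equation}\label{eq:visible}
 \ell\,\PP\{0\in S_{t\ell},\ Z_0=b\}
\end{equation}
converges for every state $b$ and every rational $t\in(0,1]$. Every sequence of units in this range contains a frame. Within a frame, lengths and scales are measured in units of $\ell$, and $s,t$ denote rationals in $(0,1]$. Cuts are those of $X_1^\infty$, and statements about $\PP_p$ are uniform in $p$.

A state $b$ is \emph{visible at $t$} if the limit of \eqref{eq:visible} is positive. A past is visible if its last state is. By Lemma~\ref{lem:tight}, some state is visible at each $t$. A state visible at $t$ is visible at every $s\le t$. We need two further facts.
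\begin{itemize}
\item[(V)] Let $p$ be visible at $s$, and let $\eta>0$. With $\PP_p$-probability $1-o(1)$, any fixed number of initial scale-$s$ tokens have length greater than $s-\eta$ and end in states visible at $s$.
\item[(A)] Let $a>0$. The $\PP_p$-probability that a given interval of length $\eta$ in $[a,\infty)$ contains a scale-$s$ cut tends to zero as $N\to\infty$ and then $\eta\downarrow0$, uniformly in the interval.
\end{itemize}
The conclusion of (V) holds under $\PP(\,\cdot\mid0\in S_s)$, by \eqref{eq:regular}, Lemma~\ref{lem:tight}, and stationarity of the tokens. By \eqref{eq:Q}, this law dominates a fixed positive multiple of $\PP_p$. For (A), take $s'\le s$. If a scale-$s'$ synchronizing word occurs in $[0,a]$, every later scale-$s$ cut lies in $S_{s'}$. The probability is thus at most $K(e^{-ca/s'}+\eta/s')+o(1)$, and $s'$ is arbitrary.

For points $0=y_0<y_1<\cdots$, define $\delta_0=\infty$ and
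\begin{equation}\label{eq:rule}
 \delta_i:=\min\{y_i-y_k:\ k<i,\ \delta_k>y_i-y_k\}.
\end{equation}
This is the time at which $y_i$ disappears if each interval loses its right endpoint when the time equals its length. Given $t$, call the points \emph{$\eta$-separated} if each $y_i-y_k$ with $k<i$ differs by more than $10\eta$ from $t$ and from every $y_k-y_j$ with $j<k$. For such points, moving $y_0$ by less than $\eta$ does not change the set $\{i:\delta_i>t\}$.

\begin{lemma}[Coalescence rule]\label{lem:rule}
Let $s<t$, let $p$ be visible at $t$, and fix $R,\eps>0$. For small $\eta$ and then large $N$, the following holds with $\PP_p$-probability at least $1-\eps$. The scale-$s$ cuts $y_i$ in $[0,R]$ are $\eta$-separated, and $y_i$ is a cut at scale $t$ if and only if $\delta_i>t$.
\end{lemma}

\begin{proof}
By (V), with probability $1-o(1)$ there are boundedly many such cuts, at distances greater than $s/2$. They are stopping times, and (A) applied at each of them gives separation.

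Let $D_i$ be the scale at which $y_i$ is removed, with $D_i=\infty$ if it is still a cut at scale $t$. Apply (V) and (L) on a finite grid of scales in $[s,t]$ with mesh at most $\eta$. Cuts only disappear and selected prefixes only accumulate. Hence, with probability $1-o(1)$, the following hold in $[0,R]$.
\begin{enumerate}
\item At every scale $u\in[s,t]$, distinct cuts are more than $u-2\eta$ apart.
\item If $D_i\le t$, then $y_i$ is removed as the end of a token $(y_k,y_i]$ with $y_i-y_k\le D_i+2\eta$ and $D_k\ge D_i$.
\end{enumerate}
We show by induction that either $\delta_i>t$ and $D_i=\infty$, or $\delta_i<t$ and $|D_i-\delta_i|\le3\eta$. This holds for $i=0$.

Suppose that $\delta_i=y_i-y_k<t$. Separation gives $\min(\delta_k,t)>\delta_i+10\eta$. So $y_k$ is a cut at scale $\delta_i+3\eta$, and the first property gives $D_i\le\delta_i+3\eta$.

Conversely, suppose that $D_i\le t$, and take $k$ from the second property. Then $y_i-y_k\le\min(\delta_k,t)+5\eta$. By separation, $y_i-y_k<\min(\delta_k,t)$. Hence $\delta_i\le y_i-y_k$, which gives $\delta_i<t$ and $\delta_i\le D_i+2\eta$.
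\end{proof}

The next three results show that token lengths forget the state of the source. The mechanism is that an unusually long token erases any disagreement to its left.

\begin{lemma}[Long tokens]\label{lem:long}
Every frame has a subsequence, a scale $t$, and a state $b$ visible at $t$ such that $\liminf\PP_b\{\tau_t>R\}>0$ for every $R$.
\end{lemma}

\begin{proof}
Choose $t$ so small that the set $G$ of visible states is the same at all $s\le t$. Pass to a subsequence on which, for all such $s$ and all $a,b\in G$, the measures $\PP_a\{\tau_s\in\cdot\,,\ Z_{\tau_s}=b\}$ converge weakly. By (A), the limits have no atoms. By (V) and \eqref{eq:tight}, they are supported on $[s,\infty)$, and their masses sum to one over $b\in G$.

An \emph{$s$-edge} from $a$ to $b$ of length $x$ is a point $x$ in the support of the corresponding limit. No such point is isolated. By \eqref{eq:Q}, applied at successive cuts, the scale-$s$ tokens follow any given path of $s$-edges, to any prescribed accuracy, with probability bounded away from zero.

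By \eqref{eq:tight}, each state of $G$ has an outgoing $s$-edge of length at most $Ks$. For small $s$ there is therefore a closed path of total length less than $t$. Among all such paths, over all $s\le t$, choose one with the fewest edges.

Suppose that it has at least two edges. Perturb their lengths so that they are distinct. Let $x_1$ be the smallest length, and let $x_2$ be that of the following edge. Choose a rational $s'>x_1$ below all the other lengths. By Lemma~\ref{lem:rule}, these two edges combine into an $s'$-edge of length $x_1+x_2$, and every other edge is an $s'$-edge. This contradicts minimality.

The path is thus a loop at some state $b$. Since its length is not isolated, for each $r$ there are loops at $b$ with lengths $t>x_1>\cdots>x_r\ge s$. Along this path \eqref{eq:rule} gives $\delta_i=x_i<t$ for all $i\le r$. By Lemma~\ref{lem:rule}, $\liminf\PP_b\{\tau_t>rs/2\}>0$.
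\end{proof}

In unscaled lengths, let $H(\lambda,R)$ be the following event. For some scale $\lambda'\le\lambda$ and some $x\le R\lambda$, the word $X_1^x$ is synchronizing at scale $\lambda'$, and the next scale-$\lambda'$ token is longer than $4R\lambda$. This event depends only on the first $5R\lambda$ letters.

\begin{lemma}[Long tokens at every scale]\label{lem:shield}
There is $R_0$ such that, for large $N$ and every $\lambda\in[L^{4/5},L]$, some positive integer $R\le R_0$ satisfies $\PP(H(\lambda,R))\ge1/R_0$.
\end{lemma}

\begin{proof}
Otherwise there is a frame with $\PP(H(\ell,R))\to0$ for every positive integer $R$. Take $t$ and $b$ from Lemma~\ref{lem:long}. The interval $(R-t/2,R]$ contains at most one point of $S_t$ that has state $b$ and is followed by a token longer than $t/2$. By visibility and \eqref{eq:regular}, it contains one with probability at least some $c_1>0$ that does not depend on $R$.

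Choose $R$ with $\varphi_t(R-1)<c_1/2$. With probability at least $c_1/2$, there is then $x\le R$ such that the text up to $x$ is synchronizing and ends in state $b$. Apply \eqref{eq:Q} and Lemma~\ref{lem:long} at the first such $x$. This gives $\liminf\PP(H(\ell,R))>0$, a contradiction.
\end{proof}

\begin{proposition}[Loss of memory]\label{prop:memory}
Consider a frame with $\ell=L$, and let $p,p'$ be visible at $t$. Then $\PP_p$ and $\PP_{p'}$ can be coupled so that the difference between the two values of $\tau_t$ tends to zero in probability, uniformly in $p,p'$.
\end{proposition}

\begin{proof}
Let $m=\lceil\sqrt L\rceil$. Delete a number of initial letters chosen uniformly from $\{0,\ldots,m-1\}$. By \eqref{eq:M}, this brings either law within $K/m$ of $\PP$ in total variation. The two texts can therefore be coupled so that, with probability $1-o(1)$, they have the forms $vY$ and $v'Y$, where $v$ and $v'$ have fewer than $m$ letters.

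Put $\lambda_i=t(10R_0)^{-i}$, and let $R_i\le R_0$ be given by Lemma~\ref{lem:shield} at the unscaled length $\lambda_iL$. For $i\ge1$, let $H_i$ be the event that $H(\lambda_iL,R_i)$ occurs in the first text, started at one of the $m$ positions following $\lambda_iL$. For large $N$, this event depends only on the letters in $(\lambda_i,\lambda_{i-1}]$. By \eqref{eq:M}, its conditional probability given the earlier letters is at least $1/(2R_0)$. Given $\eps>0$, we may thus fix $k$ so that one of $H_1,\ldots,H_k$ occurs with probability at least $1-\eps$.

Suppose that $H_i$ occurs, and put $s=3R_i\lambda_i<t$. Only finitely many values of $s$ arise. At some scale below $s$, both texts have the same token at the same place in $Y$. It starts before $3s/4$ and is longer than $4s/3$. Outside an event of probability $o(1)$, its right end survives to scale $s$ in both texts, by (L). Likewise, by (V), neither text has a positive scale-$s$ cut before $3s/4$.

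The first positive scale-$s$ cuts thus lie at the same place in $Y$, and so do all later ones. The two sets of cuts differ only by a displacement of $y_0$ of size $o(1)$. Apply Lemma~\ref{lem:rule} to both texts, with $R$ so large that $\tau_t<R-1$ except with probability $\eps$. With probability $1-O(\eps)$, their first positive scale-$t$ cuts lie at the same place in $Y$.
\end{proof}

\begin{theorem}[Cut intensity]\label{thm:intensity}
For every regular sequence and every rational $t\in(0,1]$, in unscaled lengths,
\begin{equation}\label{eq:intensity}
 L\rho_{tL}\longrightarrow e^{-\gamma}/t.
\end{equation}
\end{theorem}

\begin{proof}
Any subsequence contains a frame with $\ell=L$ on which, for every $t$, the law of $\tau_t$ given $0\in S_t$ converges to some $\kappa_t$. This limit has no atoms, is supported on $[t,\infty)$, and has tail at most $Ke^{-cx/t}$. The conditional law is a mixture of laws $\PP_p$, with weight $1-o(1)$ on visible pasts. By Proposition~\ref{prop:memory}, $\tau_t$ therefore converges in law to $\kappa_t$ uniformly over pasts visible at $t$. By (V), the successive scale-$s$ token lengths $x_1,x_2,\ldots$ after such a past converge to independent variables of law $\kappa_s$, for each $s\le t$.

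The remaining computation follows \cite{FMRT2012}. Let $s<t<2s$. In \eqref{eq:rule}, only $k=i-1$ can give a value below $t$. By Lemma~\ref{lem:rule}, $\kappa_t$ is thus the law of $y_{J+1}$, where $y_j=x_1+\cdots+x_j$ and $J\ge0$ is maximal with $t>x_1>\cdots>x_J$. For $z>0$ put
\begin{equation*}
 F_t(z):=\int e^{-zx}\kappa_t(dx),\qquad g(z):=\int_{[s,t)}e^{-zx}\kappa_s(dx).
\end{equation*}
Taking expectations in $1-e^{-zy_{J+1}}=\sum_{j=0}^Je^{-zy_j}(1-e^{-zx_{j+1}})$ gives
\begin{equation}\label{eq:laplace}
 1-F_t=(1-F_s)\sum_{j\ge0}g^j/j!=(1-F_s)e^{g}.
\end{equation}

The measure $\Lambda_t=\sum_{r\ge1}\kappa_t^{*r}/r$ is supported on $[t,\infty)$ and has Laplace transform $-\log(1-F_t)$. By \eqref{eq:laplace}, $\Lambda_s=\Lambda_t+\kappa_s|_{[s,t)}$. Hence all the $\Lambda_t$ are restrictions of one measure $\Lambda$ on $(0,\infty)$. Differentiating the transform gives
\begin{equation*}
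 \int_{[t,\infty)}xe^{-zx}\Lambda(dx)=\frac{\int xe^{-zx}\kappa_t(dx)}{\int(1-e^{-zx})\kappa_t(dx)}.
\end{equation*}
The right side tends to $1/z$ as $t\downarrow0$, because $\kappa_t$ has mean at least $t$ and second moment $O(t^2)$. Therefore $\Lambda(dx)=dx/x$, and
\begin{equation*}
 1-F_t(z)=e^{-E_1(tz)},\qquad E_1(u):=\int_u^\infty\frac{e^{-v}}v\,dv.
\end{equation*}
Since $E_1(u)=-\gamma-\log u+o(1)$ as $u\downarrow0$ \cite[Eq.~5.1.11]{AbramowitzStegun1972}, the mean of $\kappa_t$ is $e^\gamma t$. The means converge by \eqref{eq:tight}, and \eqref{eq:kac} gives \eqref{eq:intensity}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Let $h>0$, and take any sequence $w_N\in\mathcal W_N$. By Theorems~\ref{thm:transfer} and~\ref{thm:intensity}, all limit points of $\cT(w_N)L/N$ lie in $[e^{-\gamma},e^{-\gamma}/t]$, for every rational $t<1$. Since the sequence is arbitrary,
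\begin{equation*}
 \max_{w\in\mathcal W_N}\Bigl|\cT(w)\frac{\log N}N-e^{-\gamma}h\Bigr|\longrightarrow0.
\end{equation*}
This proves \eqref{eq:main-tail}, and the Borel--Cantelli lemma gives almost-sure convergence. For $h=0$, almost-sure convergence follows from Theorem~\ref{thm:ergodic}(a), which is proved independently below. Finally, $\Phi_N$ is bounded by Lemma~\ref{lem:envelope}, so it also converges in $L^r$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:ergodic}}\label{sec:proof2}

\begin{proof}[Proof of part (a)]
We adapt the Markov-approximation argument that is standard for Lempel--Ziv parsing \cite[Sec.~13.5]{CoverThomas2006}. Fix $k$. For a word $v$ of positive probability, put
\begin{equation*}
 I(v):=-\sum_{j>k}\log\frac{\mu(v_{j-k}^j)}{\mu(v_{j-k}^{j-1})}.
\end{equation*}
This function is superadditive under concatenation, and $\sum_{|v|=\ell}e^{-I(v)}\le d^k$. By the ergodic theorem, $I(W_N)/N\to h_k:=H(X_{k+1}\mid X_1^k)$ almost surely.

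Selected prefixes longer than $(\log N)^2$ contribute at most $N/(\log N)^2$ to $\cT$. At most $d^k(\log N)^2N^{1-\eps}$ of the others satisfy $I(u_i)\le(1-\eps)\log N$, and each of these contributes at most $\log_2N$. The remaining ones contribute at most $\sum k_i\le I(W_N)/((1-\eps)\log N)$. Thus $\limsup\Phi_N\le h_k/(1-\eps)$. Let $\eps\downarrow0$ and $k\to\infty$.
\end{proof}

For part (b) we must control the decomposition although the right end of $W_N$ falls at a random place. The first tool forces prescribed words to become proper prefixes of codewords.

Fix two letters $0,1\in\A$. Let $\nu$ be the stationary Markov chain in which $0$ is followed by $1$, and $1$ by a fair bit. For a finite set $\V$ of words and an integer $\omega$, define the random \emph{training word}
\begin{equation*}
 \Theta(\V,\omega):=\sigma_1v_1\sigma_2v_2\cdots\sigma_Tv_T\sigma_{T+1}.
\end{equation*}
Here $v_1,\ldots,v_T$ lists each member of $\V$ exactly $\omega^2$ times, and the $\sigma_i$ are independent samples of length $\omega$ from $\nu$.

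Call a suffix $Y$ of a word \emph{anchored} if it is immediately preceded by a synchronizing word for $C^Y$. By Lemma~\ref{lem:restart}, the decomposition then passes through $C^Y$ in every left context. From then on, every proper prefix of $Y$ is a proper prefix of a codeword.

\begin{lemma}[Training]\label{lem:training}
Let $\Theta=\Theta(\V,\omega)$, and let $Y_0$ be a fixed word with $|\Theta Y_0|\le n$. Suppose that $n\ge3$ and $\omega\ge K(\log n)^2$. With probability at least $1-|\V|e^{-\omega/2}$, every $v\in\V$ is a proper prefix of an anchored suffix of $\Theta Y_0$ that starts in $\Theta$.
\end{lemma}

\begin{proof}
Reveal the $\sigma_i$ from right to left. Given $Y=v_i\sigma_{i+1}\cdots\sigma_{T+1}Y_0$, Lemma~\ref{lem:crude} for $\nu$ shows that $\sigma_i$ has a synchronizing prefix for $C^Y$ with probability at least $1/2$. For some $x\le\omega$, the prefix of length $x$ is therefore synchronizing with probability at least $1/(2\omega)$. By stationarity the same is true of the suffix of length $x$, and in that event $Y$ is anchored. Each $v$ has $\omega^2$ such trials.
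\end{proof}

When the conclusion of the lemma holds, we say that the training \emph{succeeds}.

\begin{proposition}[Density of prescribed values]\label{prop:density}
Let $0<y\le h_*$, $\eps>0$, and $N_0\ge1$. The laws for which
\begin{equation}\label{eq:target}
 \PP\{|\Phi_N-y|<\eps\}>1-\eps\quad\text{for some }N\ge N_0
\end{equation}
form a dense open subset of $\mathcal M(h_*)$.
\end{proposition}

\begin{proof}
Openness is clear. Let $\mathcal N$ be a weakly open set of stationary laws that meets $\mathcal M(h_*)$. Entropy is affine. By mixing with the uniform i.i.d.\ law, we find $\mu_0\in\mathcal N$ and $h'$ with $h(\mu_0)>h'>h_*$.

A \emph{concatenation} of a random block of fixed length will mean a sequence of independent copies with a uniformly random phase. It is stationary and ergodic, and its entropy rate is the entropy of the block divided by its length. We choose large integers $q$, $s$, $r$, $b$, in this order, and put $g=\lceil\sqrt r\rceil$.

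\emph{Step 1: a source that removes short codewords.}
Let $G=d^{2r}$. Form a block of length $G$ from a sample of $\mu_0$, with every $s$th letter overwritten by $1$, followed by $\Theta(\A^r,r^3)$. The training word has length $o(G)$. For large $s$ and then large $r$, the concatenation $\mu_1$ of this block lies in $\mathcal N$ and has entropy rate greater than $h'$.

A word $V$ of length $2G$ drawn from $\mu_1$ contains a complete training word. By Lemma~\ref{lem:training}, with probability tending to one as $r\to\infty$, it has an anchored suffix $Y$ for which $C^Y$ has no codeword of length at most $r$. Indeed, take the longest suffix provided by the lemma. Choose such a $Y$ by a fixed rule, and write $C_V=C^Y$.

\emph{Step 2: markers.}
Let $\Omega_i=\Omega_i^-\Omega_i^+$, $1\le i\le q$, be independent uniform words with $|\Omega_i^\pm|=r^3$. By a union bound, the following holds with probability $1-o(1)$.
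\begin{itemize}
\item[(U)] The factors of length $g$ at all positions of all the $\Omega_i$ are distinct, and each of them contains $0^s$.
\end{itemize}
Say that $\Omega_i$ \emph{suits} a code $C$ if, in every context, the $C$-token covering its midpoint is the same factor $z_i$ at the same place in $\Omega_i$, with $|z_i|\ge r+2g$ and with at least $2g$ letters on each side of the midpoint.

Fix $C=C_V$, and embed $\Omega_i$ in a uniform i.i.d.\ sequence. By Lemma~\ref{lem:crude}, its first and last quarters contain synchronizing words with probability $1-o(1)$. Since $\rho_C\le1/r$, a cut lies within $2g$ of the midpoint with probability $O(g/r)$. For $\ell>r$, a given letter lies in a token of length $\ell$ with probability
\begin{equation*}
 \rho_C\,\ell\,d^{-\ell}|C\cap\A^\ell|\le2/r,
\end{equation*}
by \eqref{eq:necklace}. Summing over $r<\ell<r+2g$ gives $O(g/r)$ again. So $\Omega_i$ suits $C_V$ with probability $1-o(1)$, uniformly in $V$.

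By Fubini's theorem, we can now fix $r$ and markers satisfying (U) such that $\mu_1(\mathcal G)>1-\eps/2$. Here $\mathcal G$ is the set of $V\in\A^{2G}$ for which $C_V$ exists and is suited by all $q$ markers.

\emph{Step 3: the new source.}
Apply the ergodic and Shannon--McMillan theorems to $\mu_1$. They give a set $\mathcal E=\{w_0,w_1,\ldots,w_E,w_\infty\}$ of distinct words of length $b$, with $E\ge e^{h'b}$. Each has the form $1^gw1^g$ with $\mu_1(w)>0$. Their block frequencies converge uniformly to those of $\mu_1$ as $b\to\infty$.

Fix an integer $R$ with $(R-1)h'>Rh_*$ and $yR>\log d$, and put $m=\lceil e^{yRb}\rceil$. For $1\le i\le q$, write $[w]=w\Omega_i$. A \emph{data word} is a word
\begin{equation*}
 [w_{j_1}]\cdots[w_{j_{R-1}}][w_\infty],\qquad E\ge j_1>\cdots>j_{R-1}\ge1.
\end{equation*}
There are $\binom E{R-1}\ge2m$ of them for large $b$. A \emph{segment of type $i$} is the random word
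\begin{equation}\label{eq:segment}
 \Omega_i\,[w_0]\,D_m\cdots D_1\,[w_E]\cdots[w_1]\,\Theta(\V_i,b^3).
\end{equation}
Here $(D_1,\ldots,D_m)$ is a uniformly chosen list of distinct data words. The set $\V_i$ consists of all words $\alpha w\Omega_i^-$ with $w\in\mathcal E$ and $\alpha$ a suffix of $\Omega_i^+$.

All segments have the same length $M$. The part of \eqref{eq:segment} outside the data words has length at most $d^bb^{O(1)}=o(m)$. Thus $M\sim mRb$ as $b\to\infty$.

Let $\mu_2$ be the concatenation of the block formed by independent segments of types $1,\ldots,q$. As $b\to\infty$, it converges weakly to $\mu_1$. Its entropy rate is at least
\begin{equation*}
 \frac mM\log\Bigl(\frac12\binom E{R-1}\Bigr)\ge\frac{R-1}Rh'-o(1)>h_*.
\end{equation*}
Hence $\mu_2\in\mathcal N\cap\mathcal M(h_*)$ for large $b$.

Take $N=(q-1)M$. The segments that meet $W_N$ have distinct types, and at least $q-2$ of them are complete. For large $b$, with $\mu_2$-probability greater than $1-\eps$, the last $2G$ letters form a word $V\in\mathcal G$ and the training in every complete segment succeeds. This follows from weak convergence and from Lemma~\ref{lem:training}, since $\log N=O(b)$. We work on this event from now on.

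\emph{Step 4: one cut in each marker survives.}
Consider a complete segment of type $i$. The decomposition of $W_N$ passes through $C_V$. At that level, each of the markers $\Omega_i$ displayed in \eqref{eq:segment}, including those in the brackets and data words, contains the token $z_i$. Call the right ends of these tokens \emph{marked} cuts. Write $\Omega_i=\Omega'\Omega''$ for the corresponding splitting.

We claim that $z_i$ does not occur in the part of $W_N$ to the right of the last marked cut. This part is a prefix of a text built from two kinds of pieces. Pieces of the first kind have length at least $g$ and contain no $0^s$. Pieces of the second kind are never adjacent to each other. Each of them is a word of length at most $r$, a marker $\Omega_j$ with $j\ne i$, or a factor of some half $\Omega_j^\pm$.

By (U), an occurrence of $z_i$ contains fewer than $g$ letters from any piece of the first kind. After $g-1$ letters are removed from each end, it therefore lies inside one piece of the second kind. But what remains is longer than $r$, and it contains a factor of length $g$ that straddles the midpoint of $\Omega_i$. By (U), no such piece contains it. This proves the claim.

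The token ending at a marked cut always has $z_i$ as a suffix. By the claim, no such token is selected before the consumed part reaches the last marked cut. All marked cuts survive until then, and the consumed part stops exactly at the last one.

By that time the training has made every word $\Omega''w\Omega_i^-$, $w\in\mathcal E$, a proper prefix of a codeword. So there is no cut between a marked cut and the next midpoint, and there is none inside $z_i$. The factorization therefore ends with the tokens
\begin{equation*}
 \widehat w:=\Omega''w\Omega',
\end{equation*}
in the order in which the words $w$ appear in \eqref{eq:segment}, followed by the consumed part.

\emph{Step 5: counting.}
The words $\widehat w$ are distinct and have equal length. By the cut rule, the next $E$ pairs are $(\widehat w_1,1),\ldots,(\widehat w_E,1)$. After them, every word $\widehat w_{j_1}\cdots\widehat w_{j_{R-1}}\widehat w_\infty$ with decreasing indices is a codeword, and the cut after $\widehat w_0$ is still present. The data words have thus become $m$ distinct tokens. The token before them ends with $\widehat w_0$, so it differs from all of them. By Lemma~\ref{lem:distinct}, the next $m$ steps contribute exactly $m$ to $\cT$.

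Apply this to $q-2$ complete segments. All other steps consume at most $2M$ letters. Since $\log N\sim yRb$, Lemma~\ref{lem:envelope} gives
\begin{equation*}
 \Phi_N=\frac{q-2}{q-1}\,y+O_d(1/q)+o(1)\qquad(b\to\infty).
\end{equation*}
If $q$ was chosen large enough, this proves \eqref{eq:target}.
\end{proof}

\begin{proof}[Proof of part (b)]
Ergodic laws are the extreme points of the set of stationary laws, so they form a $G_\delta$ set. They are dense in $\mathcal M(h_*)$ by Step~1.

For $\eps>0$, the laws with entropy rate less than $h_*+\eps$ form an open set. This set is dense in $\mathcal M(h_*)$. To see this, concatenate uniform samples from a subset of $\mathcal E$ of size $\lceil e^{h_*b}\rceil$, and let $b\to\infty$.

Intersect these sets with those of Proposition~\ref{prop:density}, over rational $y$ and $\eps$ and all $N_0$. By Baire's theorem, the result is a dense $G_\delta$ set. For a law in this set and any $y\in[0,h_*]$, there are $N_j\to\infty$ with $\PP\{|\Phi_{N_j}-y|>2^{-j}\}<2^{-j}$. The Borel--Cantelli lemma gives $\Phi_{N_j}\to y$ almost surely. The set of limit points is closed, so by part (a) it is almost surely $[0,h_*]$.
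\end{proof}

\section{Discussion}\label{sec:discussion}

By Theorem~\ref{thm:main}, $e^\gamma\cT(W_N)\log N/N$ is a strongly consistent estimator of the entropy rate of every irreducible finite-state source. This remains true for any initial state, since the law of the source then has a bounded density with respect to the stationary law. By Theorem~\ref{thm:ergodic}, no constant in place of $e^\gamma$ gives consistency for all ergodic sources. T-complexity differs in this respect from the Lempel--Ziv phrase count.

The argument of Section~\ref{sec:limit} uses compactness. It gives no explicit rate in \eqref{eq:main} and no limit law for the fluctuations. We also do not determine the weakest mixing condition under which \eqref{eq:main} holds.

\appendices

\section{Source and synchronization estimates}\label{app:source}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
(a) Since $h>0$, the Shannon--McMillan--Breiman theorem shows that the law of $X_1^\infty$ has no atoms. By compactness, $\max_{|v|=n}\mu(v)<1/(2K_0)$ for some $n$. Now apply \eqref{eq:dom}.

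(b) Put $f_i=f\circ\mathcal T^i-\EE f$ and $\Sigma=\sum_{i=0}^{n-1}f_i$. Let $\mathcal F_k$ be generated by $(X_i,Z_i)_{i\le k}$. By \eqref{eq:M}, the terms with $i\ge k$ contribute $O(1)$ to $\EE(\Sigma\mid\mathcal F_k)$. All but $D$ of the other terms are $\mathcal F_k$-measurable. Hence
\begin{equation*}
 \EE(\Sigma\mid\mathcal F_k)=\sum_{0\le i<\min(k,n)}f_i+O(D).
\end{equation*}
The Doob martingale of $\Sigma$ thus has at most $3n$ increments, each of size $O(D)$. The Azuma--Hoeffding inequality gives the bound.

(c) Choose $\eta>0$ with $(h-\eta)(1+\eps)>h$, and choose $g$ with $\log K_0<g\eta/2$. Split a word into blocks of length $g$, apply \eqref{eq:dom}, and average over the $g$ phases. This gives
\begin{equation*}
 -\log\mu(X_1^\ell)\ge\frac1g\sum_{i=0}^{\ell-g}\bigl(-\log\mu(X_{i+1}^{i+g})-\log K_0\bigr).
\end{equation*}
The summands are bounded and have mean at least $g(h-\eta/2)$. By (b), $\PP\{\mu(X_1^\ell)>e^{-(h-\eta)\ell}\}\le Ke^{-c\ell}$. With $\ell=\lceil(1+\eps)\lambda\rceil$, the set in question therefore has measure at most $e^{h\lambda-(h-\eta)\ell}+Ke^{-c\ell}$.
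\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $\theta=1/(2\log n)\le1/2$. H\"older's inequality gives $\sum_{|v|=\ell}\mu(v)^{1-\theta}\le d^{\theta\ell}$. Use this for the selected prefixes of length at most $K\log n$, which are distinct. Use Lemma~\ref{lem:source}(a) for the at most $n$ longer ones. This yields $\sum_i\mu(u_i)^{1-\theta}\le K\log n$. Since $\mu(u^j)\le K\mu(u)e^{-c(j-1)}$, we also have
\begin{equation*}
 \sum_i\sum_{j\ge1}\mu(u_i^j)^{1-\theta}\le K\log n.
\end{equation*}

A monotone word has the form $\alpha v\beta$. Here $v$ is a product of powers of the $u_i$ in increasing or decreasing order of index, and $\alpha,\beta$ are among the at most $n^2$ factors of selected prefixes. By \eqref{eq:dom}, the sum of $\mu(w)^{1-\theta}$ over all monotone words $w$ is at most
\begin{equation*}
 Kn^4\prod_i\Bigl(1+K_0\sum_{j\ge1}\mu(u_i^j)^{1-\theta}\Bigr)\le n^K.
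\end{equation*}
As $\mu(w)^\theta\le Ke^{-c\theta|w|}$, the monotone words of length $\ell$ have total measure at most $n^Ke^{-c\ell/\log n}$. Apply Lemma~\ref{lem:monotone} to two consecutive words of length $\lfloor x/2\rfloor$.
\end{proof}

\end{document}
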